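\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}

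\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title[Good minimal models and the range of the parameter]{On good minimal models of adjoint foliated structures and the optimal range of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ff$ be a log canonical foliation of rank $r$ and co-rank $q$ on a smooth projective variety $X$, not necessarily algebraically integrable. We prove that a pseudo-effective divisor $tK_{\Ff}+(1-t)K_X$ has a good minimal model if it is big over a base whose Iitaka fibers are abelian varieties and $0<t<\frac{2}{m+2}$. Here $m$ is the minimum of $r$, $q-1$, and the variation of these abelian varieties. In co-rank one, and over the Albanese variety, every $t\in(0,1)$ is allowed. For each $m\geq 1$ the constant $\frac{2}{m+2}$ is optimal.
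\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are defined over $\Cc$ unless another field is named. For a foliation $\Ff$ on a smooth projective variety $X$ and $t\in[0,1]$, we write
$$K_t:=tK_{\Ff}+(1-t)K_X$$
for the canonical divisor of the adjoint foliated structure $(X,\Ff,t)$.

Cascini, Han, Liu, Meng, Spicer, Svaldi, and Xie proved that $K_t$ has a good minimal model when $t<1$, $\Ff$ is log canonical and algebraically integrable, and $K_t$ is big. This is the first main theorem of \cite{Cas+25}. They conjectured that integrability can be dropped and that pseudo-effectivity can replace bigness, for every $t<1$ \cite[Conjecture 2.1]{Cas+25}.

We remove the integrability hypothesis and weaken bigness to relative bigness. In this generality the answer depends on $t$, and we determine the critical value. Below, a point counts as an abelian variety, and $\kappa(Z)$ is the Kodaira dimension of a resolution of $Z$. The variation $\var(a)$ is the least transcendence degree over $\Cc$ of an algebraically closed field of definition of the geometric generic fiber of $a$.

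\begin{alphthm}\label{thm: main}
Let $X$ be a smooth projective variety and $\Ff$ a log canonical foliation on $X$ of rank $r$ and co-rank $q\geq1$. Let $X\xrightarrow{f}Z\xrightarrow{a}Y$ be contractions of normal projective varieties such that
\begin{itemize}
\item the general fiber of $a$ is an abelian variety and $\kappa(Z)=\dim Y$, and
\item $K_u$ is big over $Z$ for some $u\in[0,1]$.
\end{itemize}
Put $m:=\min\{r,\ q-1,\ \var(a)\}$. Let $t$ be a real number such that $K_t$ is pseudo-effective and
$$0<t<\frac{2}{m+2}.$$

Then $K_t$ has a good minimal model. If $t$ is rational, then $\bigoplus_{j\geq0}H^0(X,\Oo_X(\lfloor jK_t\rfloor))$ is finitely generated.
\end{alphthm}

If $Z$ is a point, then $m=0$. So Theorem \ref{thm: main} contains the theorem of \cite{Cas+25} recalled above, whose case $t=0$ is \cite{BCHM10}. We also have $m=0$ for all foliations of co-rank one, and whenever the base comes from the Albanese map. The latter case gives a foliated counterpart of a theorem of Birkar and Chen \cite{BC15}.

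\begin{alphthm}\label{thm: albanese}
Let $\Ff\neq T_X$ be a log canonical foliation on a smooth projective variety $X$. Assume that $-K_X$, or $K_u$ for some $u\in[0,1]$, is big over the Albanese variety of $X$. Then, for every $t\in(0,1)$ such that $K_t$ is pseudo-effective, $K_t$ has a good minimal model.
\end{alphthm}

For $m\geq1$, the constant in Theorem \ref{thm: main} cannot be increased.

\begin{alphthm}\label{thm: sharp}
For every integer $m\geq1$ there are $X,\Ff,f,a$ as in Theorem \ref{thm: main}, with this value of $m$ and with $\Ff$ regular, such that $K_t$ is nef and has no good minimal model for all $t\in(\frac{2}{m+2},1]$. For $m=1$ there is also an example in which $\dim X=3$ and $\Ff$ is log canonical of rank one.
\end{alphthm}

In particular, \cite[Conjecture 2.1(1)]{Cas+25} needs a restriction on $t$ as soon as the co-rank is at least two.

\section{Further discussion of the main results and sketch of the proofs}

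\subsection{Earlier work}
The minimal model program for algebraically integrable adjoint foliated structures is developed in \cite{Cas+24,Cas+25,CLMSX25}. It rests on foliated log resolutions, which are unavailable for general foliations. Without integrability, there are results for surfaces \cite{SS23}, for co-rank one foliations on threefolds \cite{Thr26}, for rank one foliations on log homogeneous varieties \cite{ST26}, and for smooth co-rank one foliations \cite{CS26}. Our proof uses the minimal model program only for ordinary klt pairs, and it does not use the abundance conjecture.

\subsection{Asymptotic orders of vanishing}
The following inequality takes the place of a foliated log resolution. Here $\sigma_v$ is Nakayama's asymptotic order of vanishing, and $A(v)$ is the log discrepancy of $v$ over $X$.

\begin{thm}\label{thm: monotone}
Let $\Ff$ be a log canonical foliation on a smooth projective variety $X$, $M$ a nef $\Rr$-divisor, and $0\leq t\leq s\leq1$. If $K_t+M$ is pseudo-effective, then so is $K_s+M$, and for every divisorial valuation $v$,
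$$\sigma_v(K_s+M)\leq\sigma_v(K_t+M)+(s-t)A(v).$$
\end{thm}

For $t=0$ and $M=0$, the pseudo-effectivity is a theorem of Campana and P\u{a}un \cite{CP19}. We apply the Bochner formula to the form defining $\Ff$, on Fujita approximations of $K_s+M$. An auxiliary Monge--Amp\`ere equation then gives a pointwise bound; this device is taken from Guo, Phong, and Sturm \cite{GPS24}. The approximations have to control the relative canonical divisor. Such approximations were asked for by C. Li \cite{Li21}. We prove what we need in Lemma \ref{lem: fujita} and make no claim of priority for it.

\subsection{Sketch of the proof of Theorem \ref{thm: main}}
Theorem \ref{thm: monotone} turns $K_t$ into the log canonical divisor of a klt pair, provided that $K_s$ is abundant for some $s>t$. The notion behind this step is that of a potentially klt pair of Choi and Park \cite{CP16}. So the main task is the following statement; see Definition \ref{defn: abundant} for the terminology.

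\begin{thm}\label{thm: abundance}
Let $X,\Ff,f,a,m$ be as in Theorem \ref{thm: main}. Let $s\in(0,\frac2{m+2})$ be rational. If $K_s$ is pseudo-effective and big over $Z$, then $K_s$ is abundant.
\end{thm}

As in \cite{BC15}, generic vanishing reduces this to a locally constant family over an abelian variety. An anti-affine group $\GG$, in the sense of \cite{Bri09}, acts on the total space, and abundance holds if $\GG$ is proper. The group need not preserve $\Ff$, because it may vary in moduli. Its torsion points do, much as torsion points lie in the Manin kernel, cf. \cite{Bui92}. This forces $\Ff$ to depend affinely on the coordinates of the unipotent part of $\GG$. The resulting bound on the pole of $\Ff$ at infinity is where $\frac2{m+2}$ comes from.

\subsection{What remains open}
We do not decide the endpoint $t=\frac{2}{m+2}$ for $m\geq 1$, and we do not treat singular $X$. We also leave open whether the fibration hypothesis is needed.

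\begin{ques}
Let $\Ff$ be a log canonical foliation of rank $r$ and co-rank $q\geq 1$ on a smooth projective variety, and let $0<t<2/(\min\{r,q-1\}+2)$. Does $K_t$ have a good minimal model whenever it is pseudo-effective?
\end{ques}

\noindent\textit{Structure of the paper.} Section \ref{sec: prelim} collects preliminaries. Theorem \ref{thm: monotone} is proved in Section \ref{sec: monotone} and Theorem \ref{thm: abundance} in Section \ref{sec: abundance}. Section \ref{sec: proof} deduces Theorems \ref{thm: main} and \ref{thm: albanese}. Section \ref{sec: examples} proves Theorem \ref{thm: sharp}.

\section{Preliminaries}\label{sec: prelim}

We follow \cite{BCHM10,Cas+25} for birational geometry, and \cite{GZ17} for pluripotential theory. A \emph{good minimal model} of a divisor $D$ is a $D$-negative birational contraction on which $D$ becomes semi-ample. In this section $X$ is smooth and projective of dimension $n$.

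\subsection{Valuations and foliations}
A \emph{valuation} means $v=c\cdot\ord_E$, with $c>0$ and $E$ a prime divisor over $X$. For a rational $j$-form $\alpha\neq0$, let $v(\alpha)$ be $c$ times the order of $\alpha$ along $E$ as a rational section of $\Omega^j(\log E)$. Orders of polyvector fields are defined dually. These orders are preserved by algebraic extensions of the function field, since such extensions are log \'etale along divisors. For a rational $n$-form $\eta$ we have $A(v)=v(\eta)-v(\dv\eta)$.

Let $\Ff$ be a foliation of co-rank $q$. Put $N:=K_{\Ff}-K_X$, so that
$$K_t=K_X+tN.$$
The foliation is defined by a section $\theta\in H^0(X,\Omega^q_X(N))$ with no zeros in codimension one. If $\theta_0$ is any rational $q$-form defining $\Ff$, then $N\sim-\dv\theta_0$, and we set
$$\nu(v):=v(\theta_0)-v(\dv\theta_0)\geq0.$$
The logarithmic order of $\theta_0$ along $E$ exceeds its usual order by $1$ if $E$ is invariant, and equals it otherwise. So the log discrepancy of $\Ff$ at $v$ is $A(v)-\nu(v)$. Thus $\Ff$ is log canonical if and only if
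\begin{equation}\label{eq: lc}
\nu(v)\leq A(v)\quad\text{for all }v.
\end{equation}

\subsection{Nakayama--Zariski decompositions}
For a $\Qq$-divisor $L$ with $\kappa(L)\geq0$, put $v(\|L\|):=\inf\{v(\Gamma)\mid 0\leq\Gamma\sim_{\Qq}L\}$. We use the following facts from \cite[Chapter III]{Nak04}. The function $\sigma_v$ is homogeneous, convex, and lower semi-continuous on the pseudo-effective cone. It is continuous on the big cone, where it agrees with $v(\|\cdot\|)$. It is compatible with pullback by surjective morphisms. If $0\leq G\leq N_\sigma(L)$, then $L-G$ is pseudo-effective and $\sigma_v(L)=\sigma_v(L-G)+v(G)$.

\begin{lem}\label{lem: uniform}
Let $\kappa(L)\geq0$ and $\epsilon>0$, and let $\mathfrak b_p$ be the base ideal of $|pL|$. For $p$ sufficiently divisible and $p\Gamma\in|pL|$ general,
$$\tfrac1pv(\mathfrak b_p)\leq v(\Gamma)\leq v(\|L\|)+\epsilon A(v)\quad\text{for all }v.$$
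\end{lem}
\begin{proof}
Fix a divisible $k\geq2/\epsilon$ and let $J:=\mathcal J(\|kL\|)$. For $p$ divisible, $J=\mathcal J(\mathfrak b_p^{k/p})$, so $v(J)\geq\frac kpv(\mathfrak b_p)-A(v)$. Subadditivity \cite[Section 11.2]{Laz04} gives $\mathfrak b_{kl}\subset J^l$ for all $l$, so $v(J)\leq k\,v(\|L\|)$. On a log resolution of $\mathfrak b_p$ the moving part of $p\Gamma$ is smooth, so $v(p\Gamma)\leq v(\mathfrak b_p)+A(v)$. Take $p\geq k$.
\end{proof}

\begin{defn}\label{defn: abundant}
A $\Qq$-divisor $L$ is \emph{abundant} if $\kappa(L)\geq0$ and the pullback of $L$ to a very general fiber of a smooth model of its Iitaka fibration has $\kappa_\sigma=0$.
\end{defn}

Big divisors are abundant, and so are divisors with a semi-ample model.

\begin{lem}\label{lem: abundant}
Let $L$ be a $\Qq$-divisor on $X$.
\begin{enumerate}
\item Let $h\colon X\to Y$ be a contraction and $H$ an ample $\Qq$-divisor on $Y$. If $L-h^*H$ is pseudo-effective and $L$ is abundant on the geometric generic fiber of $h$, then $L$ is abundant.
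\item If $L$ is abundant, then $\kappa(L)=\kappa_\sigma(L)$ and $v(\|L\|)=\sigma_v(L)$ for all $v$.
\end{enumerate}
\end{lem}
\begin{proof}
In (2), let $Y$ be a point. Let $\pi\colon W\to X$ be birational and $\phi\colon W\to T$ the Iitaka fibration of $L$ over $Y$. On a very general fiber of $\phi$ we have $\kappa=\kappa_\sigma=0$. Under this condition, \cite[V.2.26]{Nak04} provides smooth models $W,T$ with
$$\pi^*L\sim_{\Qq}\phi^*L_T+G,\qquad 0\leq G\leq N_\sigma(\pi^*L;W/T).$$
Then $G\leq N_\sigma(\pi^*(L-h^*H))$, so $L_T$ minus the pullback of $H$ is pseudo-effective. Since $L_T$ is big over $Y$, it is big. Hence $\phi$ is the Iitaka fibration of $L$, and $\kappa(L)=\kappa_\sigma(L)=\dim T$. Finally,
$$\sigma_v(L)=\sigma_v(\phi^*L_T)+v(G)=v(\|\phi^*L_T\|)+v(G)\geq v(\|L\|)\geq\sigma_v(L).\qedhere$$
\end{proof}

\subsection{Passing to a klt pair}

\begin{lem}\label{lem: klt}
Let $D\sim_{\Rr}K_X+\Gamma$ be pseudo-effective, where $\Gamma\geq0$ and $v(\Gamma)<\sigma_v(D)+A(v)$ for all $v$. Let $\pi\colon W\to X$ be a log resolution of $\Gamma$. Then there is a log smooth klt pair $(W,\Delta)$ with
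$$K_W+\Delta\sim_{\Rr}\pi^*D-G+E,$$
where $0\leq G\leq N_\sigma(\pi^*D)$ and $E\geq0$ is $\pi$-exceptional, such that:
\begin{enumerate}
\item $\Delta$ agrees with $\pi^*\Gamma$ away from $\Exc(\pi)$ and $N_\sigma(\pi^*D)$;
\item any good minimal model $(X',\Delta')$ of $(W,\Delta)$ is a good minimal model of $D$, and the image of $D$ on $X'$ is $\Rr$-linearly equivalent to $K_{X'}+\Delta'$.
\end{enumerate}
If $D$ and $\Gamma$ are rational, then $\Delta$ may be taken rational.
\end{lem}
\begin{proof}
Write $K_W+\Gamma^+-\Gamma^-=\pi^*(K_X+\Gamma)$, where $\Gamma^{\pm}\geq0$ have no common component. For $0<\delta\ll1$ put
$$G:=(1-\delta)\big(\Gamma^+\wedge N_\sigma(\pi^*D)\big),\quad E:=\Gamma^-+\delta\Exc(\pi),\quad\Delta:=\Gamma^+-G+\delta\Exc(\pi).$$
By hypothesis the coefficients of $\Delta$ lie in $[0,1)$. In the rational case, take $\delta\in\Qq$ and decrease $G$ slightly to make it rational.

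The map $W\dashrightarrow X'$ contracts exactly the components of $N_\sigma(K_W+\Delta)=N_\sigma(\pi^*D)-G+E$. These are the components of $N_\sigma(\pi^*D)$ and of $\Exc(\pi)$. So $X\dashrightarrow X'$ is a birational contraction, it contracts exactly the components of $N_\sigma(D)$, and the image $D'\sim_{\Rr}K_{X'}+\Delta'$ of $D$ is semi-ample. On a common resolution, the pullback of $D$ minus that of $D'$ is anti-nef over $X$ and pushes forward to $N_\sigma(D)$. It is effective by the negativity lemma, so the map is $D$-negative.
\end{proof}

We will also use the following known theorem.

\begin{thm}[{\cite[Theorem 4.3]{GL13}, \cite[Theorem 2.12]{HX13}; for real coefficients, \cite[Section 2]{HH20}}]\label{thm: GL}
Let $(W,\Delta)$ be a projective $\Qq$-factorial klt pair and $W\to T$ a contraction. Assume that, on a very general fiber, $K_W+\Delta$ is pseudo-effective and its invariant Iitaka dimension equals $\kappa_\sigma$. Then $(W,\Delta)$ has a good minimal model over $T$.
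\end{thm}

\section{Comparison of asymptotic orders of vanishing}\label{sec: monotone}

In this section we prove Theorem \ref{thm: monotone}. We keep $n=\dim X$.

\begin{lem}\label{lem: fujita}
Let $L$ be a big $\Qq$-divisor on $X$. There are birational morphisms $\pi_j\colon W_j\to X$ from smooth projective varieties and decompositions $\pi_j^*L\sim_{\Qq}P_j+G_j$, with $P_j$ ample and $G_j\geq0$, such that
$$P_j^n\to\vol(L),\qquad G_j\cdot P_j^{n-1}\to0,\qquad K_{W_j/X}\cdot P_j^{n-1}\to0.$$
We may assume that $G_j$, $\Exc(\pi_j)$, and the preimage of any given divisor on $X$ together have simple normal crossing support.
\end{lem}
\begin{proof}
It is enough to find $P_j$ nef and big. Indeed, passing to a higher model does not change the three numbers, and we may then perturb $P_j$ using Kodaira's lemma.

Fix an integer $b>0$ such that the stable base locus of $bL-K_X$ lies in $\mathbf B_+(L)$. On a resolution $W_0$, the pullback of $bL-K_X$ is the sum of a semi-ample $\Qq$-divisor and a $\Qq$-divisor $G\geq0$ lying over $\mathbf B_+(L)$.

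Given $j$, Lemma \ref{lem: uniform} provides $p$, divisible by $j!$, with the following property. On a log resolution $W'$ of $\mathfrak b_p$, the pullback of $L$ is $M_p+F_p$, where $M_p$ is semi-ample, $F_p\geq 0$, and
$$v(F_p)\leq\sigma_v(L)+\tfrac1{4j}A(v)\quad\text{for all }v.$$
For fixed $p_0$ and large $j$, the divisor $K_{W'}+jM_p$ dominates the analogous divisor formed with $p_0$. Hence $\liminf_j j^{-n}\vol(K_{W'}+jM_p)\geq\sup_{p_0}M_{p_0}^n=\vol(L)$. In particular, for $j\gg0$ it is the big log canonical divisor of a klt pair, and it has an ample model $W'\dashrightarrow X_j$ by \cite{BCHM10}.

Let $W_j$ resolve $W_0$, $W'$, and $X_j$, and let $Q$ be the pullback of the ample divisor of $X_j$. Then $\pi_j^*(K_X+jL)\sim_{\Qq}Q+F$, where $F\geq0$ by the negativity lemma. Put $P_j:=Q/(j+b)$. Since $(j+b)L=(K_X+jL)+(bL-K_X)$, we get $\pi_j^*L\sim_{\Qq}P_j+G_j$ with $G_j\geq0$, and $P_j^n\to\vol(L)$. We also get
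$$(j+b)\sigma_v(L)\leq v(F)+v(G).$$

Let $E\subset W_j$ be a $\pi_j$-exceptional prime divisor with $E\cdot Q^{n-1}>0$, and let $v=\ord_E$. Then $E$ is a divisor on $X_j$, hence on $W'$. So $v(F)=jv(F_p)-(A(v)-1)$, and the two displayed inequalities give
$$A(v)-1\leq\tfrac14A(v)+v(G).$$
As $A(v)\geq2$, it follows that $A(v)-1\leq2v(G)$. Therefore
$$0\leq K_{W_j/X}\cdot P_j^{n-1}\leq2\,G\cdot P_j^{n-1}.$$

For a fixed class $\gamma$ on $W_0$, \cite[Corollary 3.4]{BFJ09} gives
$$\vol(L+x\gamma)\geq\vol(P_j+x\gamma)\geq P_j^n+nx\,\gamma\cdot P_j^{n-1}-Cx^2\qquad(0\leq x\leq1),$$
with $C$ independent of $j$. So $\limsup n\,\gamma\cdot P_j^{n-1}$ is at most the derivative of $\vol$ at $L$ in the direction $\gamma$. The volume is differentiable on the big cone, and its derivative along a prime divisor contained in the augmented base locus vanishes \cite[Theorem A and Corollary C]{BFJ09}. Taking $\gamma=G$ gives $G\cdot P_j^{n-1}\to0$. Taking $\gamma=L$ gives $G_j\cdot P_j^{n-1}\to0$.
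\end{proof}

The next proposition is an a priori estimate. Its klt hypothesis will be removed by a continuity argument.

\begin{prop}\label{prop: estimate}
Let $0<t<s<1$ be rational, $M$ and $H$ ample $\Qq$-divisors, and $\Gamma,\Gamma'$ effective $\Qq$-divisors with
$$K_t+M\sim_{\Qq}\Gamma+H,\qquad L:=K_s+M\sim_{\Qq}\Gamma'.$$
Assume that $L$ is big and that $(X,\Theta)$ is sub-klt, where $\Theta:=\frac{t\Gamma'-s\Gamma}{s-t}$. Then:
\begin{enumerate}
\item $\vol(L)\geq(1-s)^nH^n$.
\item $\sigma_v(L)\leq v(\Gamma)+(s-t)\nu(v)$ for all $v$.
\end{enumerate}
\end{prop}
\begin{proof}
We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\Delta_\omega=\tr_\omega dd^c$, and we normalize curvature forms to represent Chern classes. Pullbacks are omitted from the notation. We have
$$-K_X\equiv M+\Theta-\tfrac{s}{s-t}H,\qquad (s-t)N\equiv L-\Gamma-H.$$
Fix K\"ahler forms $\alpha\in c_1(M)$ and $\beta\in c_1(H)$, and a smooth form $\vartheta\in c_1(L)$. Write $[\Gamma]=\vartheta'+dd^c\gamma$ with $\vartheta'$ smooth. Let $h_0$ be a metric on $N$ with curvature $(\vartheta-\vartheta'-\beta)/(s-t)$. Since $(X,\Theta)$ is sub-klt, there is a probability measure $\mu$ on $X$ with Ricci current $\alpha+[\Theta]-\frac s{s-t}\beta$. It has the same null sets as Lebesgue measure.

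\medskip
\noindent\textbf{Step 1.} We construct smooth metrics on the models of Lemma \ref{lem: fujita}.

Fix $j$ and write $W,P,G$ for $W_j,P_j,G_j$. Put $R:=K_{W/X}$, and fix a K\"ahler form $\omega_W$. Let $E_i=\{e_i=0\}$ be the components of the simple normal crossing divisor supporting $G+R+\Gamma+\Gamma'$, and give each $\Oo(E_i)$ a smooth metric with curvature $c_i$. For $\delta>0$ put
$$\Big[\sum b_iE_i\Big]_\delta:=\sum b_i\big(c_i+dd^c\log(|e_i|^2+\delta)\big),\qquad\rho_\delta:=\sum\frac{\delta}{|e_i|^2+\delta}.$$
Direct computation gives $[E_i]_\delta\geq\frac\delta{|e_i|^2+\delta}c_i\geq-C_j\rho_\delta\omega_W$. Constants called $C_j$ may depend on $j$ but not on $\delta$.

By Yau's theorem \cite{Yau78}, there is a K\"ahler form $\omega\in c_1(P)$ with
$$\Ric\omega=\alpha+[\Theta-R]_\delta-\tfrac s{s-t}\beta.$$
The coefficients of $\Theta-R$ on $W$ are less than $1$. So, as $\delta\to0$, the densities of $\omega^n/P^n$ stay bounded in some $L^p$ with $p>1$, and converge in $L^1$ to that of $\mu$. By Ko{\l}odziej's estimate \cite{Kol98}, the normalized potentials of $\omega$ are bounded independently of $\delta$. The Chern--Levine--Nirenberg inequality then bounds $\int|\log|e_i|^2|\,\omega_W\wedge\omega^{n-1}$ by some $C_j$. Since
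$$\frac\delta{|e_i|^2+\delta}\leq\sqrt\delta+\frac{2\,|\log|e_i|^2|}{|\log\delta|},$$
we obtain
\begin{equation}\label{eq: rho}
\int\rho_\delta\,\omega_W\wedge\omega^{n-1}\to0\quad\text{as }\delta\to0.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We apply the Bochner formula and prove (1).

Write $\omega+[G]=\vartheta+dd^c\varphi$, where $\varphi$ is a $\vartheta$-psh function on $X$ with $\sup\varphi=0$. Let $\varphi_\delta$ and $\gamma_\delta$ be the smooth functions on $W$ obtained from $\varphi$ and $\gamma$ by replacing each $\log|e_i|^2$ with $\log(|e_i|^2+\delta)$. The metric $h:=h_0e^{-(\varphi_\delta-\gamma_\delta)/(s-t)}$ on $N$ has curvature
$$c_1(h)=\frac{\omega+[G]_\delta-[\Gamma]_\delta-\beta}{s-t}.$$
Put $u:=\log|\theta|^2_{\omega,h}$. For large $C_j$, the form
$$S:=\tfrac s{s-t}([\Gamma]_\delta+\beta)+[R]_\delta+C_j\rho_\delta\omega_W$$
satisfies $S\geq0$ and $\Ric\omega\geq-S$. The mean curvature of $\Omega^q_W$ is the action of $-\Ric\omega$. Its eigenvalues are sums of $q$ eigenvalues of $-\Ric\omega$, so they are at most $\tr_\omega S$. Hence, away from the zeros of $\theta$, we have $\Delta_\omega u\geq-\tr_\omega S-\tr_\omega c_1(h)$. Since $s<1$, after enlarging $C_j$ this gives
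\begin{equation}\label{eq: bochner}
\Delta_\omega u\geq\frac{(1-s)\tr_\omega\beta-n}{s-t}-e,\qquad e:=\tr_\omega\Big(\Big[R+\frac G{s-t}\Big]_\delta+C_j\rho_\delta\omega_W\Big)\geq0.
\end{equation}

Now choose $\delta=\delta_j$ small enough, restore the index $j$, and put $\mu_j:=\omega_j^n/P_j^n$. By Lemma \ref{lem: fujita} and \eqref{eq: rho}, we can arrange that $\int e_j\,d\mu_j\to0$, where from now on $e_j$ denotes the error term in \eqref{eq: bochner}. We can also arrange that $\mu_j\to\mu$ in total variation, and that
\begin{equation}\label{eq: u}
u_j-\Big(\log|\theta|^2_{\omega_j,h_0}-\frac{\varphi_j-\gamma}{s-t}\Big)\to0\quad\text{in measure on }X.
\end{equation}

The function $u_j$ is quasi-psh, so its pointwise Laplacian has non-positive integral. Integrating \eqref{eq: bochner} gives $(1-s)H\cdot P_j^{n-1}\leq P_j^n+o(1)$. Together with the Khovanskii--Teissier inequality $(H\cdot P_j^{n-1})^n\geq H^n(P_j^n)^{n-1}$, this proves (1).

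\medskip
\noindent\textbf{Step 3.} Fix $\epsilon\in(0,1)$. We find a constant $C_\epsilon$ and $\vartheta$-psh functions $\chi_j$ with $\sup\chi_j=0$ such that
\begin{equation}\label{eq: bound}
u_j\leq C_\epsilon-\epsilon\chi_j\quad\text{outside a set whose measure tends to }0.
\end{equation}

Choose $\Lambda$ with $\epsilon n(\Lambda^{1/n}-1)\geq1+\frac n{s-t}$. The functions $\varphi_j$ and $\tr_\beta\omega_j$ are bounded in $L^1(X,\beta^n)$, and
$$|\theta|^2_{\omega_j,h_0}\leq C\,(\tr_\beta\omega_j)^{n-q}\,\beta^n/\omega_j^n.$$
By \eqref{eq: u} and the convergence $\mu_j\to\mu$, there is therefore $b>0$ such that the compact set
$$U_j:=\{u_j\geq b\}\cup\{\varphi_j\leq-b\}\subset W_j$$
satisfies $\mu_j(U_j)<1/\Lambda$ for all large $j$. By Yau's theorem, there is a K\"ahler form $\omega_j+dd^c\psi_j$ whose volume form is at least $\Lambda\omega_j^n$ on $U_j$. The function $\chi_j:=\varphi_j+\psi_j$ is $\vartheta$-psh, and we normalize $\psi_j$ by $\sup\chi_j=0$.

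Put $w:=u_j+\epsilon\psi_j$. Outside $U_j$ we have $\psi_j\leq-\varphi_j<b$, so $w<2b$. On $U_j$, the arithmetic-geometric mean inequality gives $\Delta_{\omega_j}\psi_j\geq n(\Lambda^{1/n}-1)$. Hence $\Delta_{\omega_j}w\geq1-e_j$ on $\{w>2b\}$, where $w$ is smooth. For a regular value $b'\in(2b,2b+1)$, Stokes' theorem gives $\int_{\{w>b'\}}\Delta_{\omega_j}w\,d\mu_j\leq0$. So
$$\mu_j(\{w>b'\})\leq\int e_j\,d\mu_j\to0.$$
As $\psi_j\geq\chi_j$, this proves \eqref{eq: bound} with $C_\epsilon=2b+1$.

\medskip
\noindent\textbf{Step 4.} We prove (2).

Let $v=\ord_E$. On a smooth model containing $E$, take coordinates $z_1,\dots,z_n$ on a polydisc of radius $3$ around a general point of $E=\{z_1=0\}$. For small $\tau>0$ put
$$\Omega_\tau:=\{\tau<|z_1|<2\tau,\ |z_i|<1\text{ for }i\geq2\},\qquad\omega':=\frac{i\,dz_1\wedge d\bar z_1}{|z_1|^2}+\sum_{k\geq2}i\,dz_k\wedge d\bar z_k.$$
Let $\lambda$ be the probability measure on $\Omega_\tau$ proportional to $\omega'^n$. Constants in this step are independent of $j$, $\tau$, and $\epsilon$, except for $C_\epsilon$.

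We have $\lambda\leq C\tau^{-2A(v)}\beta^n$. Skoda's uniform integrability theorem and Jensen's inequality give $\int|\chi|\,d\lambda\leq C_1|\log\tau|$ for every $\vartheta$-psh $\chi$ with $\sup\chi=0$. The same holds on a slightly larger annular region. Pairing $\vartheta+dd^c\varphi_j$ with a cut-off function times $\omega'^{n-1}$, we also get $\int\tr_{\omega'}\omega_j\,d\lambda\leq C_1|\log\tau|$, after enlarging $C_1$.

Fix $\tau$ and take $j\gg0$. By Chebyshev's inequality, there is a point of $\Omega_\tau$ at which \eqref{eq: bound} holds, the difference in \eqref{eq: u} has absolute value at most $1$, and
$$|\chi_j|\leq4C_1|\log\tau|,\qquad\omega_j\leq4C_1|\log\tau|\,\omega'.$$
At this point,
$$\log|\theta|^2_{\omega_j,h_0}\geq\nu(v)\log\tau^2-q\log|\log\tau|-C,\qquad\gamma\geq v(\Gamma)\log\tau^2-C.$$
Moreover $v(G_j)\geq\sigma_v(L)$, so $\varphi_j-\sigma_v(L)\log|z_1|^2$ is $\vartheta$-psh on the polydisc. The maximum principle gives $\varphi_j\leq\sigma_v(L)\log\tau^2+C$ on $\Omega_\tau$. Substituting in \eqref{eq: bound},
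$$2\Big(\frac{\sigma_v(L)-v(\Gamma)}{s-t}-\nu(v)\Big)|\log\tau|\leq C_\epsilon+C+q\log|\log\tau|+4C_1\epsilon|\log\tau|.$$
Divide by $|\log\tau|$, let $\tau\to0$, and then let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: monotone}]
By adding a small ample divisor and passing to the limit, we may assume that $0<t<s<1$ are rational, $M$ is an ample $\Qq$-divisor, and $K_t+M$ is big. Fix $0\leq\Gamma\sim_{\Qq}K_t+M$ and an ample divisor $H$. Put $L_c:=K_s+M+cH$.

Let $I$ be the set of rational $c>0$ such that $L_c$ is big and $(X,\frac{t\Gamma'-s\Gamma}{s-t})$ is sub-klt for some $0\leq\Gamma'\sim_{\Qq}L_c$. It contains all large rational $c$. For $c\in I$, apply Proposition \ref{prop: estimate} with $M+cH$ and $cH$ in place of $M$ and $H$. By \eqref{eq: lc}, we get
\begin{equation}\label{eq: cont}
\vol(L_c)\geq(1-s)^nc^nH^n,\qquad\sigma_v(L_c)\leq v(\Gamma)+(s-t)A(v).
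\end{equation}

Suppose that $c_0:=\inf I>0$. Then $L_{c_0}$ is big by \eqref{eq: cont}. Choose a rational $c_1\in(0,c_0)$ with $L_{c_1}$ big, and $0\leq\Gamma_1\sim_{\Qq}L_{c_1}$. Fix $\epsilon>0$ with $t(s-t+2\epsilon)<s-t$. Fix a rational $x\in(0,1)$ with $xv(\Gamma_1)\leq\epsilon A(v)$ for all $v$. Take $c_2\in I$ so close to $c_0$ that $c:=(1-x)c_2+xc_1<c_0$. By \eqref{eq: cont} and Lemma \ref{lem: uniform}, there is $0\leq\Gamma_2\sim_{\Qq}L_{c_2}$ with $v(\Gamma_2)\leq v(\Gamma)+(s-t+\epsilon)A(v)$ for all $v$. Then $\Gamma':=(1-x)\Gamma_2+x\Gamma_1\sim_{\Qq}L_c$ satisfies
$$tv(\Gamma')-sv(\Gamma)\leq t(s-t+2\epsilon)A(v)<(s-t)A(v).$$
So $c\in I$, a contradiction.

Thus $\inf I=0$. Let $c\to0$ in \eqref{eq: cont} and take the infimum over $\Gamma$.
\end{proof}

\begin{cor}\label{cor: adjoint}
Let $0<t<s<1$, let $M$ be nef, and assume that $K_t+M$ is pseudo-effective. Put $c:=\frac s{s-t}$ and $L:=(c-1)(K_s+M)+M$. Then
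\begin{equation}\label{eq: adjoint}
K_X+L=c(K_t+M),\qquad\sigma_v(L)\leq\sigma_v(K_X+L)+tA(v)\quad\text{for all }v.
\end{equation}
If $K_t+M$ is big, then so is $L$.
\end{cor}
\begin{proof}
We have $(c-1)s=ct$ and $(c-1)(s-t)=t$, so \eqref{eq: adjoint} follows from Theorem \ref{thm: monotone}. For the last claim, $K_s+M$ is a strict convex combination of $K_t+M$ and the pseudo-effective divisor $K_1+M$.
\end{proof}

Suppose that $L$ is a positive multiple of an abundant $\Qq$-divisor. Then Lemmas \ref{lem: uniform} and \ref{lem: abundant}(2) turn \eqref{eq: adjoint} into the hypothesis of Lemma \ref{lem: klt} for $c(K_t+M)$. We call the resulting pair $(W,\Delta)$ an \emph{associated klt pair}.

\section{Abundance over abelian fibrations}\label{sec: abundance}

In this section we prove Theorem \ref{thm: abundance}.

\begin{setup}
The data $X,\Ff,f,a,m,s$ are as in Theorem \ref{thm: abundance}. We put $D:=K_s$ and $h:=a\circ f$. We fix a rational $s'\in(s,1)$ and put $c:=\frac{s'}{s'-s}$. Corollary \ref{cor: adjoint} will be applied to $s<s'$.
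\end{setup}

\begin{lem}\label{lem: base}
There is an ample $\Qq$-divisor $H_Y$ on $Y$ such that $D-h^*H_Y$ is pseudo-effective.
\end{lem}
\begin{proof}
Let $\widetilde Z\to Z$ be a resolution. Then $\widetilde Z\to Y$ is its Iitaka fibration. So $K_{\widetilde Z}$ minus the pullback of $cH_Y$ is pseudo-effective for some ample $\Qq$-divisor $H_Y$.

For any ample $\Qq$-divisor $M$ on $X$, take a klt pair $(W,\Delta)$ associated with $c(D+M)$ such that $W$ dominates $\widetilde Z$. Since $K_W+\Delta$ is pseudo-effective, so is $K_{W/\widetilde Z}+\Delta$ by \cite[Theorem 3.4]{CP19}. Pushing forward to $X$, we see that $D+M-h^*H_Y$ is pseudo-effective. Let $M\to0$.
\end{proof}

\begin{defn}
A \emph{slice} is a contraction $\Xx\to B$ onto an abelian variety, over an algebraically closed field $k$, obtained as follows. The geometric generic fiber of $X\to Z$ over $Y$ is a slice. If $\Xx\to B$ is a slice and $B\to B_1$ is a quotient with connected kernel, then the geometric generic fiber of $\Xx\to B$ over $B_1$ is a slice.
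\end{defn}

We keep the letters $D,N,\theta$ for their pullbacks to a slice, and we note three facts.
\begin{itemize}
\item The field $k$ has finite transcendence degree over $\Cc$. It is abstractly isomorphic to $\Cc$, so theorems on complex varieties apply over $k$.
\item The variety $\Xx$ is smooth and projective over $k$, and the map $\Xx\to X$ is a limit of \'etale maps. So $\theta$ is a section of $\Omega^q_{\Xx/\Cc}(N)$, and \eqref{eq: lc} holds on $\Xx$. It matters that differentials are taken over $\Cc$.
\item The variety $B$ is defined over an algebraically closed field $k_0$, with $\Cc\subset k_0\subset k$, of transcendence degree at most $\var(a)$. Indeed, abelian subvarieties are rigid.
\end{itemize}

\begin{lem}\label{lem: model}
On every slice, $D$ has an ample model $\bar f\colon V\to B$ over $B$. The map $\Xx\dashrightarrow V$ is a $D$-non-positive birational contraction, and the image $D_V$ of $D$ is nef. Moreover, there is an ample divisor $H$ on $B$ such that, for every rational $\epsilon>0$, there is a klt pair $(V,\Delta_\epsilon)$ with
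$$K_V+\Delta_\epsilon\sim_{\Qq}c(D_V+\epsilon\bar f^*H).$$
\end{lem}
\begin{proof}
These properties pass to geometric generic fibers, so we only treat the first slice. Let $H$ be ample on $Z$. Apply Corollary \ref{cor: adjoint} with $M=\epsilon f^*H+j\,h^*H_Y$, for which $D+M$ is big. As $j\to\infty$, the asymptotic orders along valuations trivial on $\Cc(Y)$ converge to those on the generic fiber. So \eqref{eq: adjoint} holds on $\Xx$ with $M=\epsilon f^*H$.

By \cite{BCHM10}, an associated klt pair has a good minimal model. By Lemma \ref{lem: klt}, $D+\epsilon f^*H$ has an ample model $V_\epsilon$ carrying a klt boundary $\Delta_\epsilon$ as required. Since $V_\epsilon$ has rational singularities, $V_\epsilon\dashrightarrow B$ is a morphism. Hence $V_\epsilon$ is the ample model of $D$ over $B$, and it does not depend on $\epsilon$. As $D_V+\epsilon\bar f^*H$ is ample for all $\epsilon>0$, $D_V$ is nef.
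\end{proof}

Fix an integer $l>c$ such that $ls$ is an integer and $lD_V$ is Cartier. Put $\Ee_j:=\bar f_*\Oo_V(jlD_V)$. The next proposition is the only place where the upper bound $\frac2{m+2}$ is used.

\begin{prop}\label{prop: group}
If every $\Ee_j$ is a homogeneous vector bundle on $B$, then $D_V$ is semi-ample.
\end{prop}
\begin{proof}
\textbf{Step 1.} We construct a group action.

Homogeneous bundles are numerically flat. They therefore carry flat connections compatible with tensor products and with all morphisms \cite[Section 3]{Sim92}. So $\bigoplus\Ee_j$ is a flat algebra, and parallel transport lifts the translations of $B$ to $(V,\Oo_V(lD_V))$. Thus the identity component of the automorphism group of this pair maps onto $B$. The kernel preserves the ample divisor $lD_V+\bar f^*H$, so it is affine.

Let $\GG$ be the largest anti-affine subgroup of this identity component; see \cite{Bri09}. It is connected and commutative, $\Oo(\GG)=k$, and the quotient by $\GG$ is affine. So $\GG\to B$ is onto. Every finite-dimensional algebraic representation of $\GG$ is trivial. The torsion points are dense in $\GG$, because the quotient by their closure is a vector group.

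\medskip
\noindent\textbf{Step 2.} We show that the torsion points of $\GG$ preserve $\Ff$.

Every prime divisor on $V$ is a divisor on $\Xx$, and $lsN=lD-lK_{\Xx}$. Hence $\theta^{\otimes ls}$ belongs to
$$H^0\big(V_{\rm reg},(\Omega^q_{V/\Cc})^{\otimes ls}(lD_V-lK_V)\big).$$
The abstract group $\GG(k)$ acts $k$-linearly on this space. It preserves the finite filtration induced by
$$0\to\Omega_{k/\Cc}\otimes\Oo\to\Omega_{V_{\rm reg}/\Cc}\to\Omega_{V_{\rm reg}/k}\to0.$$
Each graded piece embeds in the space of sections of a $\GG$-linearized reflexive sheaf on $V$. This is a finite-dimensional algebraic representation, so it is trivial. Thus $\GG(k)$ acts unipotently, and elements of finite order fix $\theta^{\otimes ls}$. In particular they preserve $\Ff$.

The elements of $\GG$ acting trivially on $V$ are scalars, and a root of unity other than $1$ does not fix $\theta^{\otimes ls}$. So $\GG$ acts faithfully on $V$.

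If $\GG$ is an abelian variety, let $V_0$ be a fiber of $\bar f$. The action $\GG\times V_0\to V$ is finite and surjective, and it pulls $lD_V$ back to the pullback of an ample divisor on $V_0$. Then $D_V$ is semi-ample. We assume from now on that $\GG$ is not proper, and derive a contradiction.

\medskip
\noindent\textbf{Step 3.} We describe $\Ff$ along a generic orbit.

By Rosenlicht's theorem, a dense invariant open subset of $V_{\rm reg}$ has a geometric quotient. Its geometric generic fiber is defined over an algebraically closed field $k'\supset k$, and we identify it with a quotient group $\GG'$ of $\GG_{k'}$. Let $\Sigma\subset\GG'(k')$ be the image of the torsion of $\GG$; it is dense. The largest connected affine subgroup $\HH\subset\GG'$ is non-trivial, since $\GG$ is not proper and acts faithfully. Let $\fh\subset\fg$ be the Lie algebras of $\HH\subset\GG'$.

The field $K:=k'(\GG')$ is algebraic over $\Cc(X)$. We regard $\Ff$ as a $K$-subspace of $\Dd:=\Der(K/\Cc)$. There is an exact sequence
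$$0\to\fg\otimes_{k'}K\to\Dd\to\Der(k'/\Cc)\otimes_{k'}K\to0,$$
and $\GG'(k')$ acts on the two outer terms only through $K$. A rational map on $\GG'$ that is invariant under $\Sigma$ is constant. So the intersection of $\Ff$ with the first term is $\ff\otimes K$, and its image in the last term is $\fd\otimes K$, for some $k'$-subspaces $\ff$ and $\fd$.

The subspaces of $\Dd$ with this intersection and this image form an affine space under $\Hom(\fd,\fg/\ff)\otimes K$. For $g\in\GG'(k')$, the subspace $g\Ff$ lies in this affine space, and it is $\Sigma$-invariant by commutativity. Therefore
\begin{equation}\label{eq: const}
g\Ff-\Ff\in\Hom(\fd,\fg/\ff)\quad\text{is constant.}
\end{equation}

If $\HH$ contains a copy of $\mathbb G_m$, let $\LL$ be such a copy. Otherwise let $\LL:=\HH\cong\mathbb G_a^e$, where $e\geq1$. Put $K_0:=K^{\LL}$. By Hilbert's Theorem 90, $K=K_0(w)$, where $w$ denotes the standard coordinates of $\LL$. Let $\Dd_0\subset\Dd$ be the space of $\LL(\Cc)$-invariant derivations. It is spanned over $K_0$ by the Lie algebra of $\LL$ and by $\Der(K_0/\Cc)$, extended so as to kill $w$. We have $\fg\subset\Dd_0$ and $\Dd=\Dd_0\otimes_{K_0}K$.

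Choose a point $\Ff_0$ of our affine space that is spanned by elements of $\Dd_0$, and write $\Ff=\Ff_0+\phi(w)$. We apply \eqref{eq: const} to $g\in\LL(\Cc)$.
\begin{itemize}
\item If $\LL=\mathbb G_m$, then $w\,\partial\phi/\partial w$ is independent of $w$. As $\phi$ is rational, $\phi$ is independent of $w$.
\item If $\LL=\mathbb G_a^e$, then each $\partial\phi/\partial w_i$ is independent of $w$. So $\phi$ is affine in $w$.
\end{itemize}
Absorb the constant term into $\Ff_0$, and lift and extend $\phi$. We obtain
\begin{equation}\label{eq: shape}
\Ff=(1+\Phi)\Ff_0.
\end{equation}
Here $\Phi=0$ in the first case. In the second case $\Phi=\sum w_i\Phi_i$, for $K_0$-linear maps $\Phi_i\colon\Dd_0\to\fg\otimes K_0$ that vanish on $\fg$.

\medskip
\noindent\textbf{Step 4.} We bound the pole of $\Ff$ at infinity.

Let $\eta$ generate $\det\Dd_0^*$. Let $\alpha_1,\dots,\alpha_q\in\Dd_0^*$ be a basis of the annihilator of $\Ff_0$. Since $\Phi^2=0$, the form
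$$\theta_0:=\bigwedge_{j=1}^q\alpha_j\circ(1-\Phi)$$
defines $\Ff$. Both $\eta$ and $\theta_0$ are regular and nowhere zero on $\LL_{K_0}$. If $\LL=\mathbb G_m$, they have order $0$ at the two valuations $v_0,v_\infty$ given by $w=0$ and $w=\infty$.

Suppose that $\LL=\mathbb G_a^e$, and let $v_\infty:=-\deg_w$. Then $v_\infty(\eta)=-e$. We claim that
\begin{equation}\label{eq: pole}
v_\infty(\theta_0)\geq-e-m.
\end{equation}
We prove this for each of the three terms in the definition of $m$.

\emph{The co-rank.} Elements of $\Dd_0^*$ have order at least $-1$. Those vanishing on $\fh$, such as $\alpha_j\circ\Phi_i$, have order at least $0$. So each factor of $\theta_0$ has order at least $-1$, and $v_\infty(\theta_0)\geq-q\geq-e-(q-1)$.

\emph{The rank.} Let $\delta_1,\dots,\delta_r\in\Dd_0$ be a basis of $\Ff_0$, and put $\xi:=\bigwedge(1+\Phi)\delta_j$. As $\det(1+\Phi)=1$, the form $\theta_0$ is the contraction of $\eta$ with $\xi$, up to a factor in $K_0^*$. Elements of $\Dd_0$ have order at least $0$. So each factor of $\xi$ has order at least $-1$, and $v_\infty(\theta_0)\geq-e-r$.

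\emph{The variation.} Let $\fd'\subset\fd$ consist of the derivations vanishing on $k_0$. Its codimension is at most $\var(a)$. Differentiating the map from $\GG'$ to the model of $B$ over $k_0$ gives a $K$-linear map
$$\varpi\colon\Der(K/k_0)\to(\fg/\fh)\otimes K$$
that extends the projection of $\fg\otimes K$. It is equivariant under $\LL(\Cc)$, which acts trivially on $B$. It is also equivariant under $\Sigma$, because the torsion points of $B$ are defined over $k_0$.

Let $\delta\in\fd'$, and work modulo $\fh+\ff$. The image under $\varpi$ of a lift of $\delta$ to $\Ff$ is $\Sigma$-invariant, hence constant. The image of a lift to $\Ff_0\cap\Dd_0$ is independent of $w$. Their difference is $\phi(w)\delta$, which is linear in $w$, so it vanishes modulo $\fh+\ff$.

Now choose the $\delta_j$ to include a basis of $\ff$ and lifts of a basis of $\fd'$. The fields $w_i\partial/\partial w_{i'}$ are logarithmic at infinity. So, after subtracting multiples of the factors lying in $\ff$, all but at most $\var(a)$ factors of $\xi$ have order at least $0$. Hence $v_\infty(\theta_0)\geq-e-\var(a)$. This proves \eqref{eq: pole}.

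\medskip
\noindent\textbf{Step 5.} We reach a contradiction.

After replacing $l$ by a multiple, there is a non-zero rational section of $lD=lK_{\Xx}+lsN$ whose divisor $G$ is effective over the generic point of $B$. Write this section as $\psi\,\eta^{\otimes l}\otimes\theta_0^{\otimes(-ls)}$ with $\psi\in K$.

Let $v$ be the order along a prime divisor of a projective model of $\LL_{K_0}$. It is trivial on $k(B)\subset K_0$, so $v(G)\geq0$. Its restriction to $k(\Xx)$ is non-trivial and integer-valued, so $A(v)\geq1$. The definitions of $A$ and $\nu$, together with \eqref{eq: lc}, give
\begin{equation}\label{eq: key}
\tfrac1lv(\psi)+v(\eta)-s\,v(\theta_0)=\tfrac1lv(G)+A(v)-s\,\nu(v)\geq1-s.
\end{equation}

A prime divisor of $\LL_{K_0}$ itself is a divisor of the orbit $\GG'$. It is therefore unramified over a divisor of $V$, which is a divisor of $\Xx$. Since $\eta$ and $\theta_0$ are regular and non-zero along it, $v(\psi)=v(G)\geq0$. Thus $\psi$ is a regular function on $\LL_{K_0}$.

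If $\LL=\mathbb G_m$, then $\psi$ is a Laurent polynomial, so $v_0(\psi)+v_\infty(\psi)\leq0$. But \eqref{eq: key} makes both terms positive.

If $\LL=\mathbb G_a^e$, then $\psi$ is a polynomial, so $v_\infty(\psi)\leq0$. Now \eqref{eq: pole} and \eqref{eq: key} give $-e+s(e+m)\geq1-s$, that is,
$$s\geq\frac{e+1}{e+m+1}\geq\frac2{m+2}.$$
This contradicts the choice of $s$.
\end{proof}

\begin{prop}\label{prop: slice}
The divisor $D$ is abundant on every slice.
\end{prop}
\begin{proof}
We use induction on $\dim B$. If $\dim B=0$, then $D$ is big.

Let $\iota\colon B'\to B$ be an isogeny, $H'$ an ample line bundle on $B'$, and $j\geq1$. Use Lemma \ref{lem: model} with $\epsilon$ small. On $V\times_BB'$, the divisor $jlD_V+H'-(K_V+\Delta_\epsilon)$ is ample. Kawamata--Viehweg vanishing, in its absolute and relative forms, gives $H^i(B',\iota^*\Ee_j\otimes H')=0$ for $i>0$. By \cite[Theorem 1.2 and Corollary 3.2]{Hac04}, this implies that the loci
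$$V^i(\Ee_j):=\{P\in\Pic^0(B)\mid H^i(B,\Ee_j\otimes P)\neq0\}$$
satisfy $V^0(\Ee_j)\supset V^1(\Ee_j)\supset\cdots$. There are two cases.

\medskip
\noindent\textbf{Case 1.} Every $V^0(\Ee_j)$ is finite. Then the Fourier--Mukai transform of $\Ee_j$ has finite support, so $\Ee_j$ is a homogeneous bundle \cite{Muk81}. By Proposition \ref{prop: group}, $V$ is a semi-ample model of $D$. So $D$ is abundant.

\medskip
\noindent\textbf{Case 2.} Some $V^0(\Ee_j)$ has a component of positive dimension. A sum of enough copies of this component is a translate of $\Pic^0(B_1)$, for a non-zero quotient $B\to B_1$ with connected kernel. Multiplying sections, we find a line bundle $L$ on $\Xx$, numerically a positive multiple of $D$, such that $H^0(\Xx,L\otimes P)\neq0$ for all $P\in\Pic^0(B_1)$.

Let $F$ be a very general fiber of a smooth model of the Iitaka fibration of $L$. By semi-continuity, $H^0(F,L\otimes P)\neq0$ for all such $P$. A divisor of $L\otimes P$ and a divisor of $L\otimes P^{-1}$ on $F$ add up to the unique divisor of $L^{2}|_F$. So $P|_F$ takes finitely many values. Thus $\Pic^0(B_1)\to\Pic^0(F)$ is zero, and $F$ maps to a point of $B_1$.

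Hence $\Xx\to B_1$ factors through the Iitaka fibration of $L$. It follows that $D$ minus the pullback of a small ample $\Qq$-divisor on $B_1$ is pseudo-effective. By induction, $D$ is abundant on the geometric generic fiber over $B_1$. We conclude by Lemma \ref{lem: abundant}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: abundance}]
Combine Lemma \ref{lem: base}, Proposition \ref{prop: slice}, and Lemma \ref{lem: abundant}(1).
\end{proof}

\section{Proof of the main theorems}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem \ref{thm: monotone}, $K_s$ is pseudo-effective for all $s\in[t,1]$. Any $s\in(t,1)$ is a convex combination of $u$, with positive weight, and one of $t$ and $1$. So $K_s$ is big over $Z$ for these $s$. Choose rational numbers $t<s<s'<\frac2{m+2}$. By Theorem \ref{thm: abundance}, $K_s$ and $K_{s'}$ are abundant.

\medskip
\noindent\textbf{Step 1.} We construct a good minimal model of $K_s$.

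Apply Corollary \ref{cor: adjoint} to $s<s'$ with $M=0$. Since $K_{s'}$ is abundant, there is a klt pair associated with a multiple of $K_s$. Its log canonical divisor has the same $\kappa$ and $\kappa_\sigma$ as $K_s$, and these agree. By Theorem \ref{thm: GL} and Lemma \ref{lem: klt}, $K_s$ has a $\Qq$-factorial good minimal model $X'$.

Let $X'\to T$ be the associated contraction. On a common resolution $\pi\colon W\to X$, with induced map $\phi\colon W\to T$, write
$$\pi^*K_s\sim_{\Qq}\phi^*H_T+F,$$
where $H_T$ is ample and $v(F)=\sigma_v(K_s)$ for all $v$. We may assume that $F+\Exc(\pi)$ has simple normal crossing support.

\medskip
\noindent\textbf{Step 2.} We pass from $s$ to $t$.

Put $c:=\frac s{s-t}$. Since $t>0$, we have $c>1$. Choose $H_T\geq0$ general with small coefficients. By Corollary \ref{cor: adjoint}, Lemma \ref{lem: klt} applies to $cK_t$ and $\Gamma:=(c-1)\pi_*(\phi^*H_T+F)$. It gives a klt pair $(W,\Delta)$ with $K_W+\Delta$ pseudo-effective and
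$$\Delta=\Delta_0+(c-1)\phi^*H_T,\qquad\Delta_0\geq0.$$
It remains to show that $(W,\Delta)$ has a good minimal model.

The divisor $(1-t)K_s-(1-s)K_t=(s-t)K_1$ is pseudo-effective, and the image of $K_s$ on $X'$ is trivial over $T$. So, on a very general fiber of $X'\to T$, both the image of $K_W+\Delta$ and its negative are pseudo-effective. This image is therefore numerically trivial there. On the corresponding fiber of $\phi$, the divisor $K_W+\Delta$ is pseudo-effective and numerically equivalent to a divisor exceptional over $X'$. Hence it has $\kappa_\sigma=0$. Abundance holds for klt pairs of numerical dimension zero \cite{Nak04,Gon11}. So Theorem \ref{thm: GL} gives a good minimal model $(W',\Delta')$ of $(W,\Delta)$ over $T$.

Let $W'\to T'$ be its ample model over $T$. Then $T'\to T$ is birational. Apply the canonical bundle formula \cite[Theorem 3.1]{FG12} to the image of $\Delta_0$. It shows that $K_{W'}+\Delta'$ is $\Rr$-linearly equivalent to the pullback of
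$$K_{T'}+\Delta_{T'}+(c-1)H_T,$$
where $(T',\Delta_{T'})$ is klt. This is the pseudo-effective log canonical divisor of a klt pair with big boundary, so it has a good minimal model by \cite{BCHM10}. Thus the invariant Iitaka dimension of $K_W+\Delta$ equals its $\kappa_\sigma$. By Theorem \ref{thm: GL}, $(W,\Delta)$ has a good minimal model, and by Lemma \ref{lem: klt} so does $K_t$.

For rational $t$, a truncation of the ring in the statement is the section ring of a semi-ample divisor. So the ring is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: albanese}]
Let $f\colon X\to Z$ be the Stein factorization of the Albanese map. By \cite[Theorem 13]{Kaw81}, there is a contraction $a\colon Z\to Y$ with $\kappa(Z)=\dim Y$, whose general fibers are \'etale covers of one fixed abelian variety. So $\var(a)=0$ and $m=0$. If $-K_X$ is big over $Z$, then so is $tK_1=K_t-(1-t)K_X$. In all cases Theorem \ref{thm: main} applies.
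\end{proof}

\section{Optimality of the range}\label{sec: examples}

Both examples are families of compactified vector extensions of abelian varieties. That the boundary of such an extension is nef and not semi-ample is classical, cf. \cite[Example 1.7]{DPS94}. The projective structure used in the second example is of the kind studied for modular families by Jahnke and Radloff \cite{JR09}.

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
A nef divisor with a good minimal model is semi-ample. So in each example it is enough to show that $K_t$ is nef and not semi-ample.

\medskip
\noindent\textbf{Regular foliations of co-rank $m+1$.} Let $\mathfrak o$ be the ring of integers of $\Qq(\sqrt2,i)$. Equip $\Lambda:=\mathfrak o^{m+1}$ with the Hermitian form $\sum_{j\leq m}|x_j|^2-\sqrt2\,|x_{m+1}|^2$. Then $\Lambda\otimes\Rr=U\oplus U'$, where $U$ has signature $(m,1)$ and $U'$ is definite. Let $\mathbb B$ be the ball of negative lines $\ell\subset U$, and let $\Gamma$ be a torsion-free congruence subgroup of $SU(\Lambda)$.

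The quotient $Y:=\Gamma\backslash\mathbb B$ is a projective manifold, and $K_Y=(m+1)\lambda$ is ample, where $\lambda$ is the tautological line bundle. It carries Shimura's polarized abelian scheme $a\colon Z\to Y$, which has variation $m$ \cite{Shi63}. Explicitly, $Z$ is the quotient by $\Gamma\ltimes\Lambda$ of
$$\{(\ell,z,z',z'')\mid\ell\in\mathbb B,\ z\in U/\ell,\ z'\in\ell^*,\ z''\in U'\},$$
where $(b,b')\in\Lambda$ acts as the translation by $(b\bmod\ell,\ \langle\cdot,b\rangle|_\ell,\ b')$. Hence $K_{Z/Y}=2\lambda$, so $K_Z=(m+3)\lambda$ and $\kappa(Z)=\dim Y$.

The coset $z$ is an affine line in $U$. The closures of these lines in $\mathbb P(U\oplus\Cc)$ form a $\mathbb P^1$-bundle $f\colon X\to Z$. It has a section at infinity $S$, and $K_{X/Z}=-2S-\lambda$. By adjunction $S|_S=-\lambda$, so $S+\lambda$ is nef.

The universal cover of $X$ has a tautological map to $\mathbb P(U\oplus\Cc)$, equivariant for an action by unimodular affine transformations. This map is a submersion. At finite points this is seen by translating the line. At infinity it is seen by moving $\ell$ and moving along the line. Its fibers therefore define a regular foliation $\Ff$ of co-rank $m+1$ and rank $2m+2$ on $X$. Regular foliations are log canonical. The volume form of $U$ has a pole of order $m+2$ at infinity, so $N=(m+2)S$. Thus
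$$K_t=\big((m+2)t-2\big)S+(m+2)\lambda.$$
For $\frac2{m+2}<t\leq1$ this divisor is nef and $f$-ample.

Suppose that it is semi-ample. Then $S$ is semi-ample on the fiber $X_y$ over a point $y\in Y$, so some effective divisor on $X_y$ is non-zero and disjoint from $S$. Its fiberwise barycenter is a section of the affine bundle $X_y\setminus S\to Z_y$. This section gives a holomorphic map $x\colon\operatorname{Lie}Z_y\to U$ that increases by $b$ under translation by $(b,b')\in\Lambda$. The differential of $x$ is periodic, hence constant. So the projection $\Lambda\otimes\Rr=\operatorname{Lie}Z_y\to U$ is complex linear. But it is anti-linear on the summand $\ell^*$, a contradiction.

\medskip
\noindent\textbf{A rank one foliation on a threefold.} Let $a\colon Z\to Y=\mathbb P^1$ be the elliptic modular surface of level $5$. Let $F$ be a fiber, and $\Sigma$ the sum of the twelve singular fibers, all of type $I_5$. Then $K_Z\sim3F$, and there is an exact sequence
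$$0\to\Oo_Z(10F)\to\Omega_Z(\log\Sigma)\to\Oo_Z(5F)\to0.$$
Let $f\colon X\to Z$ be the bundle of lines in $T_Z(-\log\Sigma)$, and let $\zeta:=c_1(\Oo_X(1))$. By the exact sequence, $\zeta$ is nef and $K_X\sim-2\zeta+18f^*F$.

The surface $Z\setminus\Sigma$ is the quotient of $\mathbb H\times\Cc$ by transformations
$$(\tau,z)\mapsto\Big(\frac{\alpha\tau+\beta}{\gamma\tau+\delta},\frac{z+n_1\tau+n_2}{\gamma\tau+\delta}\Big).$$
These are projective transformations, so they preserve straight lines. The tangent lifts of these lines define a rank one foliation $\Ff$ on $f^{-1}(Z\setminus\Sigma)$.

Near $\Sigma$, the surface has toric coordinates $x_1,x_2$ whose logarithms are linear in $(\tau,z)$. At the point of $X$ given by the direction $[b_1:b_2]$, the foliation is generated by $b_1x_1\partial_{x_1}+b_2x_2\partial_{x_2}$. This vector field vanishes only in codimension two, and it is nowhere zero as a logarithmic field. So $\Ff$ extends to $X$, with $K_{\Ff}=\zeta$, as a subbundle of $T_X(-\log f^*\Sigma)$. It follows that $\nu(v)=v(f^*\Sigma)\leq A(v)$, so $\Ff$ is log canonical. Here $r=q-1=\var(a)=1$, and
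$$K_t\sim_{\Rr}(3t-2)\zeta+18(1-t)f^*F$$
is nef and $f$-ample for $\frac23<t\leq1$.

On a general fiber of $a$, the Kodaira--Spencer class is non-zero. So $\Omega_Z(\log\Sigma)$ restricts to the non-split extension of $\Oo$ by $\Oo$. Over this fiber $\zeta$ is not semi-ample \cite[Example 1.7]{DPS94}. Hence $K_t$ is not semi-ample.
\end{proof}

\end{document}
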